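\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Least energy solutions of Hamiltonian Neumann systems:\\
a short proof of a theorem of Salda\~na and Tavares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Salda\~na and Tavares on least energy
solutions of
\[
-\Delta u=|v|^{q-1}v,\quad -\Delta v=|u|^{p-1}u\quad\text{in }\Omega,\qquad
\partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega,
\]
for all subcritical exponents with $pq\neq1$. Each qualitative property is
obtained by inserting explicit test functions in one sharp bilinear inequality.
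Symmetry breaking in balls and annuli is proved with no information on the
monotonicity or on the zeros of radial solutions. For $pq<1$, the nodal sets are
shown to be negligible by a perturbation supported on the nodal set itself, with
no blow-up analysis.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\R^N$, $N\geq1$, with outer unit
normal $\nu$. This note concerns the Neumann problem
\begin{equation}\label{NHS}
-\Delta u=|v|^{q-1}v,\quad -\Delta v=|u|^{p-1}u\quad\text{in }\Omega,\qquad
\partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega,
\end{equation}
under the standing assumption
\begin{equation}\label{sc}
p,q>0,\qquad pq\neq1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}.
\end{equation}
The variational theory of Hamiltonian systems is surveyed in \cite{BMT}.
Problem \eqref{NHS} was first studied by Salda\~na and Tavares \cite{ST18}, after
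work of Parini and Weth \cite{PW} on the sublinear scalar equation. Later papers
deal with critical exponents \cite{PST}, the dependence on the exponents
\cite{ST22,SST}, and radial solutions in balls \cite{WZ}.

By a \emph{strong solution} we mean a pair
$(u,v)\in W^{2,\frac{q+1}{q}}(\Omega)\times W^{2,\frac{p+1}{p}}(\Omega)$ for which
the equations hold a.e.\ and the boundary conditions hold as traces. It is a
\emph{least energy solution} if it is not $(0,0)$ and minimizes
\[
I(u,v):=\int_\Omega\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}\,dx
\]
among all strong solutions other than $(0,0)$. A function $w$ on a ball or an
annulus centered at the origin is \emph{foliated Schwarz symmetric} with respect
to $e_*\in\Sn$ if it depends only on $|x|$ and on the angle between $x$ and $e_*$,
and is nonincreasing in this angle. Equivalently,
\begin{equation}\label{fss}
w(x)\geq w(y)\qquad\text{whenever }|x|=|y|\text{ and }x\cdot e_*\geq y\cdot e_*.
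\end{equation}
We reprove the main result of \cite{ST18} in its entirety.

\begin{theo}[{\cite[Theorem 1.1]{ST18}}]\label{main}
Assume \eqref{sc}. Then \eqref{NHS} has a least energy solution. Every least
energy solution $(u,v)$ is classical, with
$u,v\in C^{2,\varepsilon}(\overline\Omega)$ for some $\varepsilon>0$, and has the
following properties.
\begin{itemize}
\item[(i)] If $\Omega=(-1,1)$, then $u'v'>0$ in $\Omega$. Thus $u$ and $v$ are
strictly monotone, in the same direction.
\item[(ii)] If $N\geq2$ and $\Omega$ is a ball or an annulus centered at the
origin, then $u$ and $v$ are foliated Schwarz symmetric with respect to a common
vector $e_*\in\Sn$, and neither of them is radial.
\item[(iii)] If $pq<1$, then $u^{-1}(0)$ and $v^{-1}(0)$ are Lebesgue null sets.
\end{itemize}
\end{theo}

As in \cite{ST18}, we use the dual method \cite{CV}, whose unknowns are
$f=|u|^{p-1}u$ and $g=|v|^{q-1}v$. We adopt the homogeneous formulation of
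\cite{PST,SST}, see also \cite{WZ}. In it, least energy solutions correspond to
the extremals of a single inequality, \eqref{key} below, whether $pq<1$ or $pq>1$.
The simplifications concern the two longest parts of the known proof.

The first is the symmetry breaking. The argument of \cite{ST18}, on which
\cite{ST22,PST} also rely, begins by proving that radial minimizers are strictly
monotone, by means of a flipping and a rearrangement. (In balls, this step was
recently shortened in \cite{WZ}.) Monotonicity gives a sign to $u_{x_1}$ and
$v_{x_1}$ in a half domain and shows that all zeros are simple. This leads to the
integrability of $|u|^{p-1}$ and $|v|^{q-1}$, to third-order Sobolev regularity,
and to a majorant for the second variation. Our proof needs none of these steps.
We test the second variation with the absolute values of the derivatives of
truncations of $f$ and $g$, extended oddly from the half domain. The absolute
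values make monotonicity unnecessary, because the Green operators involved
preserve positivity. Truncating \emph{before} differentiating makes the structure
of the zeros irrelevant, because the error is removed by one integration by parts.

The second is part (iii). In \cite{PW,ST18} a blow-up argument gives a vanishing
rate at density points of the nodal set, and the solution is then perturbed by a
rescaled bump. However, a dual test function need not have any regularity, so it
may be supported on the nodal set itself. All interaction terms then vanish
exactly, and the proof takes a few lines.

To our knowledge these two arguments are new. The remaining ideas are not.
Directional derivatives were used to break symmetry in \cite{AP,GiW,PW,ST18}; see
also \cite{GrW} for scalar equations with $C^1$ nonlinearities in convex domains.
The comparison of Neumann and Dirichlet solutions in a half domain is from
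\cite[Lemma 4.6]{ST18}. Foliated Schwarz symmetry is proved by polarization, as in
\cite{B,BWW,ST18}; we only streamline the computation and fix the axis in advance.
For (i) we use the flipping of \cite{ST18} and get strictness from the equations,
as Wu and Zou do for radial solutions in \cite[Lemma 5.1]{WZ}. All of these steps
are proved below, and only the classical facts of Section \ref{sec:not} are quoted.
The separate theorems of \cite{ST18} on radial solutions are neither used nor
reproved.

Section \ref{sec:var} contains the existence and regularity statements of
Theorem \ref{main}. Parts (i), (ii), and (iii) are proved in Sections
\ref{sec:mono}, \ref{sec:sym}, and \ref{sec:ucp}, respectively.

\subsection{Notation and classical facts}\label{sec:not}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and set
\[
\alpha:=\frac{p+1}{p},\qquad \beta:=\frac{q+1}{q},\qquad
X^s:=\Big\{h\in L^s(\Omega):\int_\Omega h=0\Big\},\qquad X:=X^\alpha\times X^\beta,
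\]
\[
\sigma:=1-\frac1{p+1}-\frac1{q+1}=\frac1\alpha-\frac1{q+1}
=\frac1\beta-\frac1{p+1}=\frac1\alpha+\frac1\beta-1 .
\]
The number $\sigma$ has the sign of $pq-1$, and \eqref{sc} says that
$0\neq\sigma<2/N$. Besides the strong maximum principle for harmonic functions, we
use the following facts, see \cite{ADN,GT,Na}.
\begin{itemize}
\item[(F1)] Let $1<s<\infty$. For $h\in X^s$, the equation $-\Delta w=h$ has a
unique solution $w=Kh\in W^{2,s}(\Omega)$ with zero mean and $\partial_\nu w=0$ on
$\partial\Omega$. The operator $K:X^s\to W^{2,s}(\Omega)$ is bounded, and
$Kh\in C^{2,\varepsilon}(\overline\Omega)$ if
$h\in C^{0,\varepsilon}(\overline\Omega)$, $0<\varepsilon<1$. For
$h\in L^s(\Omega)$, the same equation has a unique solution
$w=Gh\in W^{2,s}(\Omega)$ with $w=0$ on $\partial\Omega$.
\item[(F2)] $W^{k,s}(\Omega)$ embeds compactly in $L^t(\Omega)$ if
$1\leq t\leq\infty$ and $\frac1s-\frac1t<\frac kN$. Moreover,
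$W^{2,s}(\Omega)\subset C^1(\overline\Omega)$ if $s>N$.
\item[(F3)] If $w\in C^1(\overline\Omega)$, then $\nabla w=0$ a.e.\ on each level
set of $w$. If $F:\R\to\R$ is continuous and piecewise $C^1$, then $F(w)$ is
Lipschitz and $\nabla F(w)=F'(w)\nabla w$ a.e., the product being read as $0$ where
$\nabla w=0$.
\end{itemize}

\section{Variational framework, existence, and regularity}\label{sec:var}

\subsection{The dual inequality}

Since $\sigma<2/N$, the operators $K:X^\beta\to L^{p+1}(\Omega)$ and
$K:X^\alpha\to L^{q+1}(\Omega)$ are compact. For $(f,g)\in X$ we have
\begin{equation}\label{T}
T(f,g):=\int_\Omega f\,Kg=\int_\Omega\nabla Kf\cdot\nabla Kg=\int_\Omega g\,Kf .
\end{equation}
For bounded $f,g$ this is Green's formula, and it extends by density because the
three integrals are continuous on $X$. For the middle one, note that
$(\frac1\alpha-\frac1N)+(\frac1\beta-\frac1N)<1$, so $W^{1,\alpha}(\Omega)$ and
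$W^{1,\beta}(\Omega)$ embed in a pair of Lebesgue spaces with conjugate exponents.
By \eqref{T}, $T(\zeta,\zeta)>0$ for $\zeta\in X^\infty\setminus\{0\}$. Hence
\[
D:=\sup\{T(f,g):(f,g)\in X,\ \|f\|_\alpha\leq1,\ \|g\|_\beta\leq1\}\in(0,\infty).
\]
With $M:=D^{-1/\sigma}$, the inequality $T(f,g)\leq D\|f\|_\alpha\|g\|_\beta$ takes
the form
\begin{equation}\label{key}
T(f,g)\leq M\bigg(\frac{\|f\|_\alpha^\alpha}{M}\bigg)^{\frac1\alpha}
\bigg(\frac{\|g\|_\beta^\beta}{M}\bigg)^{\frac1\beta}\qquad\text{for all }(f,g)\in X.
\end{equation}
We call $(f,g)\in X$ an \emph{extremal pair} if
$\|f\|_\alpha^\alpha=\|g\|_\beta^\beta=T(f,g)=M$.

\begin{prop}\label{p:dual}
Extremal pairs exist, and the relations
\begin{equation}\label{fg}
f=|u|^{p-1}u,\qquad g=|v|^{q-1}v
\end{equation}
define a bijection between least energy solutions $(u,v)$ and extremal pairs
$(f,g)$. For corresponding pairs, $u-Kg$ and $v-Kf$ are constant.
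\end{prop}

\begin{proof}
A maximizing sequence for $D$ has a weakly convergent subsequence, whose limit
attains $D$ by the compactness of $K$. Both components of the limit have norm one,
since $D>0$. Multiplying them by $M^{1/\alpha}$ and $M^{1/\beta}$, respectively,
gives an extremal pair.

Let $(u,v)\neq(0,0)$ be a strong solution and define $(f,g)$ by \eqref{fg}. Then
$(f,g)=(-\Delta v,-\Delta u)\in X$ by the divergence theorem, and $u-Kg$, $v-Kf$
are constant by (F1). Thus \eqref{T} gives
\[
m:=T(f,g)=\int_\Omega\nabla u\cdot\nabla v=\|f\|_\alpha^\alpha=\|g\|_\beta^\beta>0,
\qquad I(u,v)=\sigma m .
\]
By \eqref{key}, $(m/M)^\sigma\geq1$. For either sign of $\sigma$, this means that
$I(u,v)\geq\sigma M$, with equality if and only if $m=M$, that is, if and only if
$(f,g)$ is extremal.

It remains to see that each extremal pair $(f,g)$ comes from a strong solution.
Define $(u,v)$ by \eqref{fg}, so that $u=|f|^{\alpha-2}f$. For $\varphi\in X^\alpha$,
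apply \eqref{key} to $(f+t\varphi,g)$, $t\in\R$. Equality holds at $t=0$, so the
two sides have the same derivative there:
$\int_\Omega\varphi\,Kg=\int_\Omega\varphi\,u$. Hence $u-Kg$ is constant, and
likewise $v-Kf$. By (F1), $(u,v)$ is a strong solution.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{p:reg}
If $(u,v)$ is a strong solution and $0<\varepsilon<\min\{1,p,q\}$, then
$u,v\in C^{2,\varepsilon}(\overline\Omega)$.
\end{prop}

\begin{proof}
We run the usual bootstrap with a single parameter. Let $f,g$ be as in \eqref{fg}
and fix a positive integer $n$ with $\max\{\sigma,0\}+\frac1n<\frac2N$. Suppose that
\begin{equation}\label{boot}
u\in L^{(p+1)/\theta}(\Omega),\qquad v\in L^{(q+1)/\theta}(\Omega)
\end{equation}
for some $\theta\in[\frac1n,1]$; this is true for $\theta=1$. Then
$f\in X^{\alpha/\theta}$, so $v\in W^{2,\alpha/\theta}(\Omega)$, and
\[
\frac\theta\alpha-\frac{\theta-\frac1n}{q+1}\leq\theta\sigma+\frac1n<\frac2N .
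\]
By (F2) and the same reasoning for $u$, \eqref{boot} holds with $\theta-\frac1n$ in
place of $\theta$, where $1/0=\infty$. After $n$ steps we get
$u,v\in L^\infty(\Omega)$. Now (F1) and (F2) give $u,v\in C^1(\overline\Omega)$.
Hence $f,g\in C^{0,\varepsilon}(\overline\Omega)$, and (F1) yields the claim.
\end{proof}

\emph{From now on, $(u,v)$ is an arbitrary least energy solution and $(f,g)$ is the
extremal pair \eqref{fg}.} The functions $f$ and $g$ are continuous on
$\overline\Omega$. They change sign, being nonzero with zero mean.

\section{Monotonicity in dimension one}\label{sec:mono}

\begin{theo}\label{t:mono}
If $\Omega=(-1,1)$, then $u'v'>0$ in $\Omega$.
\end{theo}

\begin{proof}
Set $\tilde f:=-(|v'|)'$ and $\tilde g:=-(|u'|)'$. By (F3), $|\tilde f|=|f|$ and
$|\tilde g|=|g|$ a.e. Since $u'$ and $v'$ vanish at $\pm1$, we have
$(\tilde f,\tilde g)\in X$, $(K\tilde f)'=|v'|$, and $(K\tilde g)'=|u'|$. Therefore
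\[
T(\tilde f,\tilde g)=\int_{-1}^1|u'v'|\geq\int_{-1}^1u'v'=M>0,
\]
and $(\tilde f,\tilde g)$ is extremal by \eqref{key}. The corresponding solution
$(\tilde u,\tilde v)$ has $\tilde u'=|u'|$ and $\tilde v'=|v'|\geq0$. Thus
$\tilde u''=-|\tilde v|^{q-1}\tilde v$ is nonincreasing, which means that $|u'|$ is
concave. As $|u'|$ is nonnegative and not identically zero, it is positive in
$\Omega$. The same holds for $|v'|$. So the continuous function $u'v'$ has no zeros
in $\Omega$, and its integral is positive.
\end{proof}

\section{Symmetry and symmetry breaking}\label{sec:sym}

In this section $N\geq2$ and $\Omega$ is a ball or an annulus centered at the
origin. Given $e\in\Sn$, let
\[
\Omega(e):=\{x\in\Omega:x\cdot e>0\},\qquad w_e(x):=w(x-2(x\cdot e)e).
\]
The set $\Omega(e)$ is connected. We call $w$ \emph{even} if $w_e=w$ and \emph{odd}
if $w_e=-w$. Odd functions have zero mean, and $K$ and $G$ preserve parity, by
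uniqueness. In particular, $T$ vanishes when one argument is even and the other is
odd. Let
\[
P:=\{h\in L^\infty(\Omega):h\text{ is odd and }h\geq0\text{ in }\Omega(e)\}.
\]

\begin{lemma}\label{l:comp}
If $h\in P\setminus\{0\}$, then $0\leq Gh<Kh$ in $\Omega(e)$.
\end{lemma}

\begin{proof}
Let $w$ be $Kh$ or $Gh$. Since $w\in C^1(\overline\Omega)$ is odd, the function
$z:=\min\{w,0\}\chi_{\{x\cdot e>0\}}$ is Lipschitz, and $z\,\partial_\nu w=0$ on
$\partial\Omega$. Testing $-\Delta w=h$ with $z$ gives
$\int_\Omega|\nabla z|^2=\int_\Omega hz\leq0$. Thus $z\equiv0$, that is, $w\geq0$ in
$\Omega(e)$.

It follows that the harmonic function $Kh-Gh$ is nonnegative on the boundary of
$\Omega(e)$. So it is either positive in $\Omega(e)$ or, being odd, zero in all of
$\Omega$. In the second case $Kh$ and $\partial_\nu Kh$ both vanish on
$\partial\Omega$, and Green's formula gives $\int_\Omega(x\cdot e)h=0$. This is
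impossible for $h\in P\setminus\{0\}$.
\end{proof}

Write $T=T_0+R$, where $T_0(\varphi,\psi):=\int_\Omega\varphi\,G\psi$. These forms
are symmetric, and Lemma \ref{l:comp} shows that
\begin{equation}\label{pos}
T_0(\varphi,\psi)\geq0,\qquad T(\varphi,\psi)\geq R(\varphi,\psi)>0
\qquad\text{for }\varphi,\psi\in P\setminus\{0\}.
\end{equation}
For a bounded odd function $\varphi$, set $\hat\varphi:=|\varphi|\sign(x\cdot e)$.
Then $\hat\varphi$ and $\hat\varphi\pm\varphi$ belong to $P$. For bounded odd
$\varphi,\psi$ and $S\in\{T,T_0\}$, bilinearity and \eqref{pos} give
\begin{equation}\label{abs}
S(\hat\varphi,\hat\psi)-S(\varphi,\psi)
=\tfrac12S(\hat\varphi+\varphi,\hat\psi-\psi)
+\tfrac12S(\hat\varphi-\varphi,\hat\psi+\psi)\geq0 .
\end{equation}

\subsection{Symmetry breaking}

\begin{theo}\label{t:break}
Neither $u$ nor $v$ is radial.
\end{theo}

\begin{proof}
Suppose that one component is radial. By \eqref{NHS} so is the other, and the
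Neumann conditions give $\nabla u=\nabla v=0$ on $\partial\Omega$. Hence
$u_{x_1},v_{x_1}\in H^1_0(\Omega)$. Take $e=(1,0,\dots,0)$ and, for $\tau>0$, set
\[
f_\tau:=\sign(f)\,(|f|-\tau)^+,\qquad g_\tau:=\sign(g)\,(|g|-\tau)^+ .
\]
By (F3), applied to $u$ and $v$, these radial functions are Lipschitz, with bounded
odd derivatives
\[
\varphi_\tau:=\partial_{x_1}f_\tau=p|u|^{p-1}u_{x_1}\chi_{\{|f|>\tau\}},\qquad
\psi_\tau:=\partial_{x_1}g_\tau=q|v|^{q-1}v_{x_1}\chi_{\{|g|>\tau\}} .
\]

\emph{Step 1: second variation.} Fix $\tau$. On $\{|f|>\tau\}$ we have
$(\alpha-1)|f|^{\alpha-2}\hat\varphi_\tau^2=\varphi_\tau u_{x_1}$, and elsewhere
$\hat\varphi_\tau=0$; the analogous statement holds for $g$. So Taylor's formula
applies uniformly as $t\to0$. The first-order terms integrate to zero by parity,
and we obtain
\begin{align*}
\|f+t\hat\varphi_\tau\|_\alpha^\alpha
&=M+\frac{\alpha t^2}{2}\int_\Omega\varphi_\tau u_{x_1}+o(t^2),\\
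\|g+t\hat\psi_\tau\|_\beta^\beta
&=M+\frac{\beta t^2}{2}\int_\Omega\psi_\tau v_{x_1}+o(t^2),\\
T(f+t\hat\varphi_\tau,g+t\hat\psi_\tau)&=M+t^2\,T(\hat\varphi_\tau,\hat\psi_\tau).
\end{align*}
Comparing the coefficients of $t^2$ in \eqref{key} yields
\begin{equation}\label{upper}
2T(\hat\varphi_\tau,\hat\psi_\tau)\leq
\int_\Omega\varphi_\tau u_{x_1}+\int_\Omega\psi_\tau v_{x_1}.
\end{equation}

\emph{Step 2: a gain independent of $\tau$.} Fix $\tau_0>0$ so small that
$f_{\tau_0}$ and $g_{\tau_0}$ change sign. They are then radial and nonconstant, so
$\varphi_{\tau_0},\psi_{\tau_0}\not\equiv0$ and
$\eta:=R(\hat\varphi_{\tau_0},\hat\psi_{\tau_0})>0$. For $\tau\leq\tau_0$, both
$\hat\varphi_\tau-\hat\varphi_{\tau_0}$ and $\hat\psi_\tau-\hat\psi_{\tau_0}$ lie in
$P$, so $R(\hat\varphi_\tau,\hat\psi_\tau)\geq\eta$ by \eqref{pos}. Using
\eqref{abs} with $S=T_0$, we get
$T(\hat\varphi_\tau,\hat\psi_\tau)\geq T_0(\varphi_\tau,\psi_\tau)+\eta$. Since
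$T_0$ is symmetric, \eqref{upper} implies
\begin{equation}\label{gap}
2\eta\leq\int_\Omega\varphi_\tau\,(u_{x_1}-G\psi_\tau)
+\int_\Omega\psi_\tau\,(v_{x_1}-G\varphi_\tau)\qquad\text{for }0<\tau\leq\tau_0 .
\end{equation}

\emph{Step 3: the limit $\tau\to0$.} The function
$z:=u_{x_1}-G\psi_\tau\in H^1_0(\Omega)$ satisfies
$-\Delta z=\partial_{x_1}(g-g_\tau)$ in the sense of distributions, hence in
$H^{-1}(\Omega)$. Testing with $z$ gives
$\|\nabla z\|_2\leq\|g-g_\tau\|_2\leq\tau|\Omega|^{1/2}$. Therefore
\[
\Big|\int_\Omega\varphi_\tau z\Big|=\Big|\int_\Omega f_\tau z_{x_1}\Big|
\leq\tau|\Omega|^{1/2}\|f\|_2 .
\]
In the same way, the second integral in \eqref{gap} is at most
$\tau|\Omega|^{1/2}\|g\|_2$. Letting $\tau\to0$ contradicts $\eta>0$.
\end{proof}

\subsection{Foliated Schwarz symmetry}

Choose $e_*\in\Sn$ and $\lambda\geq0$ such that $\int_\Omega xf(x)\,dx=\lambda e_*$.

\begin{theo}\label{t:fss}
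Both $u$ and $v$ are foliated Schwarz symmetric with respect to $e_*$.
\end{theo}

\begin{proof}
Fix $e\in\Sn$ with $e\cdot e_*\geq0$. Split $f=\bar f+\varphi$ and $g=\bar g+\psi$,
with $\bar f,\bar g$ even and $\varphi,\psi$ odd. Then $u-u_e=2K\psi$ and
$v-v_e=2K\varphi$, and $\varphi$ has the same sign as $u-u_e$ by \eqref{fg}.

On each pair of mirror points, the polarization $\bar f+\hat\varphi$ takes the same
two values as $f$, and similarly for $g$. So means and norms are unchanged, and
\eqref{key} gives $T(\bar f+\hat\varphi,\bar g+\hat\psi)\leq M=T(f,g)$. By parity,
this reads $T(\hat\varphi,\hat\psi)\leq T(\varphi,\psi)$. Hence
$T(\hat\varphi-\varphi,\hat\psi+\psi)=0$ by \eqref{abs}, and \eqref{pos} forces
$\varphi\in P$ or $-\psi\in P$.

If $-\psi\in P$, then $u\leq u_e$ in $\Omega(e)$ by Lemma \ref{l:comp}, so
$-\varphi\in P$. Since $\int_\Omega(x\cdot e)\varphi=\lambda\,e\cdot e_*\geq0$, this
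gives $\varphi=0$. Thus $\varphi\in P$ in both cases, and Lemma \ref{l:comp} yields
\[
u\geq u_e\quad\text{and}\quad v\geq v_e\qquad\text{in }\Omega(e).
\]
Given distinct points $x,y\in\Omega$ as in \eqref{fss}, take $e=(x-y)/|x-y|$. Then
$e\cdot e_*\geq0$, $x\in\Omega(e)$, and $y$ is the mirror image of $x$. Hence
$u(x)\geq u(y)$ and $v(x)\geq v(y)$.
\end{proof}

\section{Unique continuation in the sublinear case}\label{sec:ucp}

We return to an arbitrary smooth bounded domain $\Omega\subset\R^N$, $N\geq1$.

\begin{theo}\label{t:ucp}
If $pq<1$, then $|u^{-1}(0)|=|v^{-1}(0)|=0$.
\end{theo}

\begin{proof}
Applying (F3) to $u$ and to its first derivatives, we find that
$|v|^q=|\Delta u|=0$ a.e.\ on $u^{-1}(0)$. Likewise $u=0$ a.e.\ on $v^{-1}(0)$. So
it suffices to prove that $Z:=u^{-1}(0)\cap v^{-1}(0)$ is a null set.

Suppose that $|Z|>0$. Split $Z$ into two sets $Z_1,Z_2$ of equal measure and let
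$\zeta:=\chi_{Z_1}-\chi_{Z_2}\in X^\infty\setminus\{0\}$. Since $f=g=0$ on $Z$,
\[
\|f+t^{1/\alpha}\zeta\|_\alpha^\alpha=\|g+t^{1/\beta}\zeta\|_\beta^\beta=M+t|Z|
\qquad\text{for }t>0 .
\]
Moreover, $T(\zeta,g)=\int_\Omega\zeta u=0$ and $T(f,\zeta)=\int_\Omega\zeta v=0$.
Since $\sigma<0$, inequality \eqref{key} applied to
$(f+t^{1/\alpha}\zeta,\,g+t^{1/\beta}\zeta)$ gives
\[
M+t^{1+\sigma}\,T(\zeta,\zeta)\leq M\Big(1+\frac{t|Z|}{M}\Big)^{1+\sigma}\leq M+t|Z| .
\]
Thus $0<T(\zeta,\zeta)\leq t^{-\sigma}|Z|$, which fails for small $t$.
\end{proof}

Propositions \ref{p:dual} and \ref{p:reg}, together with Theorems \ref{t:mono},
\ref{t:break}, \ref{t:fss}, and \ref{t:ucp}, prove Theorem \ref{main}.

\end{document}
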